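\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ex}{ex}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\title{Independent sets near Brooks' bound: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph whose maximum degree and clique number are at most $\Delta\ge 3$ has independence number at least $n/\Delta$. Dvo\v{r}\'ak and Lidick\'y proved that if the independence number is less than $n/\Delta+k$, then after deleting fewer than $34\Delta^2k$ vertices the graph can be partitioned into cliques of size $\Delta$ and copies of ten sporadic graphs. We give a short self-contained proof, based on a greedy argument in an auxiliary hypergraph. It also lowers the constant to $20$.
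\end{abstract}

\section{Introduction}

Fix an integer $\Delta\ge 3$, and consider an $n$-vertex graph $G$ whose maximum degree $\Delta(G)$ and clique number $\omega(G)$ are both at most $\Delta$. Brooks' Theorem~\cite{brooks} implies that its independence number $\alpha(G)$ is at least $n/\Delta$, and equality holds whenever the vertices can be partitioned into cliques of size $\Delta$.

Much is known when such cliques are absent. Albertson, Bollob\'as and Tucker~\cite{abt} showed that the only connected graphs attaining the bound are then the square $C_8^2$ of the $8$-cycle and the strong product $C_5\boxtimes K_2$. For the other connected graphs, the bound improves to $5n/14$ when $\Delta=3$, by a theorem of Staton~\cite{staton}, and to $n/(\Delta-\frac{2}{67})$ when $\Delta\ge4$, by a fractional coloring theorem of King, Lu and Peng~\cite{klp}. Stronger bounds for $\Delta\ge 6$ are due to Edwards and King~\cite{ek} and to Hou and Wang~\cite{hw}.

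Dvo\v{r}\'ak and Lidick\'y~\cite{dl} allowed cliques of size $\Delta$ and described the graphs whose independence number is close to $n/\Delta$. To state their result, we need the four \emph{links} of Figure~\ref{fig-links}. Each of them can replace an edge $uv$, and consists of new vertices forming
\begin{itemize}
\item[(a)] a copy of $K_4$, with two vertices joined to $u$ and the other two to $v$;
\item[(b)] a triangle, with two vertices joined to $u$ and the third one to $v$;
\item[(c)] two triangles connected by an edge, with the remaining two vertices of one triangle joined to $u$ and those of the other to $v$;
\item[(d)] two triangles connected by an edge, with one remaining vertex of each triangle joined to $u$ and the other to $v$.
\end{itemize}
To \emph{inflate} a vertex of degree two is to replace it by $K_4$ minus an edge, whose two non-adjacent vertices inherit one incident edge each. Thus, on a cycle, the link (b) inflates $u$, and the link (c) inflates both $u$ and $v$.

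\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.05,
 nv/.style={circle,fill,inner sep=1.6pt},
 ov/.style={circle,draw,inner sep=1.6pt}]
\begin{scope}
\node[ov,label=below:$u$] (u) at (0,0) {}; \node[ov,label=below:$v$] (v) at (2,0) {};
\node[nv] (a) at (0.6,0.4) {}; \node[nv] (b) at (0.6,-0.4) {};
\node[nv] (c) at (1.4,0.4) {}; \node[nv] (d) at (1.4,-0.4) {};
\draw (a)--(u)--(b)--(a)--(c)--(v)--(d)--(c)--(b)--(d)--(a);
\node at (1,-1.2) {(a)};
\end{scope}
\begin{scope}[xshift=3cm]
\node[ov,label=below:$u$] (u) at (0,0) {}; \node[ov,label=below:$v$] (v) at (2,0) {};
\node[nv] (a) at (0.6,0.4) {}; \node[nv] (b) at (0.6,-0.4) {}; \node[nv] (c) at (1.2,0) {};
\draw (a)--(u)--(b)--(a)--(c)--(b) (c)--(v);
\node at (1,-1.2) {(b)};
\end{scope}
\begin{scope}[xshift=6cm]
\node[ov,label=below:$u$] (u) at (0,0) {}; \node[ov,label=below:$v$] (v) at (2.5,0) {};
\node[nv] (a) at (0.5,0.4) {}; \node[nv] (b) at (0.5,-0.4) {}; \node[nv] (c) at (1,0) {};
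\node[nv] (d) at (2,0.4) {}; \node[nv] (e) at (2,-0.4) {}; \node[nv] (f) at (1.5,0) {};
\draw (a)--(u)--(b)--(a)--(c)--(b) (c)--(f) (d)--(v)--(e)--(d)--(f)--(e);
\node at (1.25,-1.2) {(c)};
\end{scope}
\begin{scope}[xshift=9.5cm]
\node[ov,label=below:$u$] (u) at (0,0) {}; \node[ov,label=below:$v$] (v) at (2,0) {};
\node[nv] (a) at (0.6,0.7) {}; \node[nv] (b) at (1.4,0.7) {}; \node[nv] (c) at (1,0.25) {};
\node[nv] (d) at (0.6,-0.7) {}; \node[nv] (e) at (1.4,-0.7) {}; \node[nv] (f) at (1,-0.25) {};
\draw (u)--(a)--(b)--(v)--(e)--(d)--(u) (a)--(c)--(b) (d)--(f)--(e) (c)--(f);
\node at (1,-1.2) {(d)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The four links.}\label{fig-links}
\end{figure}

The \emph{$\Delta$-tight} graphs of~\cite{dl} are the following:
\begin{itemize}
\item the clique $K_\Delta$;
\item $C_5\boxtimes K_2$ if $\Delta=5$, and $C_8^2$ if $\Delta=4$;
\item if $\Delta=4$, the graph $K_4$ with one edge or two disjoint edges replaced by the link (a) (the \emph{extended clique} and the \emph{extended double-clique});
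\item if $\Delta=3$, a triangle with one, two or three vertices inflated (the \emph{diamond necklaces});
\item if $\Delta=3$, a triangle with one edge replaced by the link (d) and with the opposite vertex possibly inflated (the \emph{Havel necklaces});
\item if $\Delta=3$, a $6$-cycle with each of its two color classes matched to a new triangle (the \emph{triangle-dominated $6$-cycle}).
\end{itemize}
A graph is \emph{$\Delta$-tightly partitioned} if its vertex set is a disjoint union of sets inducing $\Delta$-tight graphs. We prove the main theorem of~\cite{dl} with $20$ in place of $34$.

\begin{theorem}\label{thm-main}
Let $\Delta\ge3$ be an integer. Every $n$-vertex graph $G$ with $\max(\Delta(G),\omega(G))\le\Delta$ has a set $X$ of at most $20\Delta^2(\alpha(G)-n/\Delta)$ vertices such that $G-X$ is $\Delta$-tightly partitioned. In particular, if $\alpha(G)<n/\Delta+k$, then $|X|<20\Delta^2k$.
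\end{theorem}

Disjoint copies of $K_{\Delta-1}$ show that the factor $20\Delta^2$ cannot be lowered below $\Delta(\Delta-1)$. The paper~\cite{dl} also contains an approximation algorithm and a linear kernel, which we do not revisit.

The original proof starts from the theorems of Staton and of King, Lu and Peng. It removes the cliques of size $\Delta$ one at a time, in separate inductions for $\Delta=3$ and $\Delta\ge4$. These reductions may add edges or identify vertices, and a case analysis is needed to control the tight subgraphs that they create.

We remove a maximal family of disjoint cliques of size $\Delta$ in one step, and record their effect on the other vertices as edges of a hypergraph. The quantitative part of the theorem then follows from a single induction, the same for every $\Delta$, which only deletes vertices (Lemma~\ref{lemma-greedy}). The sporadic graphs play no role in this induction, and appear only when we identify the cases of equality. None of the theorems quoted above is used, not even Brooks' Theorem.

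Several ingredients have precedents. Our hulls adapt the profitable sets of~\cite{dl}, and our hyperedges refine the reduction of~\cite{dl} that trades a clique for an edge between two of its neighbors. Recording deleted subgraphs by hyperedges is known in kernelization~\cite{bs}, and independent transversals of large cliques are used in~\cite{king,hw}. Inductions that reward vertices of small degree are standard, see for example~\cite{ht}. The one closest to ours is that of Kelly and Postle~\cite{kp}, who also examine independent sets of size one and two near a vertex of minimum degree. Lemma~\ref{lemma-abt} is the theorem of~\cite{abt}. We include a proof, which borrows the count along a shortest odd cycle from the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{aes}.

Section~\ref{sec-hyper} bounds the independence number of hypergraphs, and Section~\ref{sec-main} derives Theorem~\ref{thm-main} from this bound.

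\section{Hypergraphs without cliques of size $\Delta$}\label{sec-hyper}

In our hypergraphs, every edge has at least two vertices. Repeated edges are allowed, and are counted with multiplicity in degrees. A set of vertices is \emph{independent} if it contains no edge. Two vertices $u$ and $v$ are \emph{adjacent} if $\{u,v\}$ is itself an edge, and a \emph{clique} is a set of pairwise adjacent vertices. Connectivity refers to edges of all sizes, and connected hypergraphs are non-empty. We write $H-Z$ for the result of deleting from $H$ the vertex set $Z$ and all edges that meet it.

A hypergraph $H$ is \emph{admissible} if it has maximum degree at most $\Delta$ and no clique of size $\Delta$. The \emph{excess} of any graph or hypergraph $H$ is the integer
$$\ex(H)=\Delta\alpha(H)-|V(H)|,$$
which is additive over components.

A \emph{hull} of a set $S\subseteq V(H)$ is a set of vertices $Z\supseteq S$ such that every edge meeting $S$ also meets $Z\setminus S$. In a graph, the closed neighborhood $N[S]$ of an independent set $S$ is an example. In general, an independent set $S$ that meets $m$ edges has a hull of size at most $|S|+m$, obtained by adding a vertex outside $S$ from each of these edges. If $Z$ is a hull of $S$, then $S$ can be added to every independent set of $H-Z$, and so
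\begin{equation}\label{eq-hull}
\ex(H)\ge \ex(H-Z)+\Delta|S|-|Z|.
\end{equation}

Give each vertex $v$ the \emph{weight} $1+4(\Delta-\deg v)$, and let $w(H)$ be the total weight of $H$. The idea of the next lemma is that a greedy step either gains in~\eqref{eq-hull}, or lowers enough degrees to keep the total weight from dropping.

\begin{lemma}\label{lemma-greedy}
If $H$ is admissible and has no $\Delta$-regular component, then $w(H)\le10\Delta\ex(H)$. In particular, $\ex(H)>0$ unless $H$ has no vertices.
\end{lemma}
\begin{proof}
We use induction on $|V(H)|$, the empty case being trivial. For $Z\subseteq V(H)$, let $w(Z)$ be the weight of $Z$ in $H$, and let $\partial(Z)$ be the number of edges that meet both $Z$ and its complement. Then $w(H)\le w(H-Z)+w(Z)-4\partial(Z)$. Moreover, $H-Z$ satisfies the assumptions, since a $\Delta$-regular component of $H-Z$ would be a component of $H$. By~\eqref{eq-hull}, it suffices to find a non-empty set $S$ with a hull $Z$ such that
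\begin{equation}\label{eq-goal}
w(Z)-4\partial(Z)\le 10\Delta(\Delta|S|-|Z|).
\end{equation}

Let $v$ be a vertex of minimum degree $\Delta-j$, where $j\ge1$. If $j\ge2$, then a hull $Z$ of $\{v\}$ of size at most $\Delta-j+1$ will do, as $w(Z)\le\Delta(1+4j)\le10\Delta(j-1)$. So let $j=1$. Call the vertices of degree $\Delta-1$ \emph{low}; they have weight $5$, and all others have weight $1$. If $|S|\le2$ and $|Z|<\Delta|S|$, then $w(Z)\le10\Delta$ and~\eqref{eq-goal} holds. We may therefore assume that
\begin{equation}\label{eq-large}
\text{every hull of a set $S$ with $|S|\le 2$ has at least $\Delta|S|$ vertices.}
\end{equation}
This has two consequences.
\begin{itemize}
\item[(A)] \emph{Two edges through a low vertex have no other vertex in common.} Otherwise the low vertex has a hull of size at most $\Delta-1$.
\item[(B)] \emph{An edge containing two low vertices has size two.} Otherwise these two vertices are non-adjacent by (A). They meet at most $2\Delta-3$ edges, and so they have a hull of size at most $2\Delta-1$.
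\end{itemize}

Take a hull $Z$ of $\{v\}$ of size at most $\Delta$. By~\eqref{eq-large} we have $|Z|=\Delta$, so $Z$ contains two non-adjacent vertices $a$ and $b$. Let $E_0$ consist of the edges $e$ with $\emptyset\ne e\cap Z\subseteq\{a,b\}$. Each of them has a vertex outside $Z$, and adding one such vertex for each edge turns $Z$ into a hull of $\{a,b\}$. Hence $|E_0|\ge\Delta$ by~\eqref{eq-large}.

Among the low vertices of $Z$, let $i$ belong to $\{a,b\}$, let $p$ be adjacent to both $a$ and $b$, and let $q$ be of neither kind. Counting the edges at $a$ and $b$ gives
$$2\Delta-i=\deg a+\deg b\ge|E_0|+2p\ge\Delta+2p.$$
As $i\le 2$, it follows that $p+i\le\lfloor\Delta/2\rfloor+1\le3\Delta/4$.

If all $\Delta-1$ edges at a low vertex lie inside $Z$, then by (A) this vertex is adjacent to all other vertices of $Z$. So each of the $q$ vertices of the last kind is in an edge that leaves $Z$. These edges are not in $E_0$, and they are distinct by (B). Therefore $\partial(Z)\ge\Delta+q$, and
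$$w(Z)=\Delta+4(p+i)+4q\le4\Delta+4q\le4\partial(Z).$$
This is~\eqref{eq-goal} for $S=\{v\}$.
\end{proof}

\begin{corollary}\label{cor-conn}
Every connected admissible hypergraph $H$ has $\ex(H)\ge0$. If $\ex(H)>0$, then $|V(H)|\le20\Delta\ex(H)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma-greedy}, we may assume that $H$ is $\Delta$-regular. Deleting a vertex $v$ lowers some degree and leaves no $\Delta$-regular component. Hence
$$0<|V(H)|\le w(H-v)\le10\Delta\ex(H-v)\le10\Delta(\ex(H)+1).$$
Both claims follow, since $\ex(H)$ is an integer.
\end{proof}

Call a connected admissible hypergraph \emph{extremal} if its excess is zero. The rest of this section shows that there are only three such hypergraphs.

\begin{corollary}\label{cor-extremal}
Let $H$ be extremal.
\begin{itemize}
\item[\textup{(i)}] If $Z$ is a hull of $S\neq\emptyset$ and $|Z|\le\Delta|S|$, then $|V(H)|=|Z|=\Delta|S|$.
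\item[\textup{(ii)}] $H$ is $\Delta$-regular, $\alpha(H)\ge2$, and no two edges share two vertices.
\end{itemize}
\end{corollary}
\begin{proof}
In (i), the hypergraph $H-Z$ has no $\Delta$-regular component, as $H$ is connected. By~\eqref{eq-hull}, $\ex(H-Z)\le|Z|-\Delta|S|\le0$. By Lemma~\ref{lemma-greedy}, $H-Z$ is empty, and so equality holds.

Regularity follows from Lemma~\ref{lemma-greedy}. If $\alpha(H)=1$, then $V(H)$ is a clique of size $\Delta$, which is excluded. Thus $|V(H)|\ge2\Delta$, and by (i) no vertex has a hull of size at most $\Delta$. Two edges sharing two vertices would give such a hull.
\end{proof}

\begin{lemma}\label{lemma-big}
If an extremal hypergraph $H$ has an edge of size at least three, then $\Delta=3$ and $H$ is a $6$-cycle with its two color classes added as edges.
\end{lemma}
\begin{proof}
Let $u_1,u_2,u_3$ be distinct vertices of an edge $e$. We use Corollary~\ref{cor-extremal}(ii) throughout. Shrinking $e$ to $\{u_1,u_2\}$ does not increase the excess, and it lowers the degree of $u_3$. If the new hypergraph were admissible, its excess would be positive by Lemma~\ref{lemma-greedy} and Corollary~\ref{cor-conn}. So a clique of size $\Delta$ has been created, and some $\Delta-2$ vertices, all outside $e$, are adjacent in $H$ to both $u_1$ and $u_2$. The same holds for the other two pairs.

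Apart from $e$ and the edges to these $\Delta-2$ vertices, each of $u_1$ and $u_2$ lies in just one edge. Thus $\{u_1,u_2\}$ has a hull of size at most $3+(\Delta-2)+2=\Delta+3\le2\Delta$. Corollary~\ref{cor-extremal}(i) gives $\Delta=3$ and $|V(H)|=6$.

Suppose that some vertex $x$ is adjacent to all of $u_1,u_2,u_3$. The third edges at $u_1,u_2,u_3$ lie among the five vertices other than $x$, so two of them, say those at $u_1$ and $u_2$, share a vertex $y$. Then $\{u_1,u_2,u_3,x,y\}$ is a hull of $\{u_1,u_2\}$, contrary to Corollary~\ref{cor-extremal}(i).

Hence the three pairs have three distinct common neighbors, which form a $6$-cycle with $e=\{u_1,u_2,u_3\}$. Each of these neighbors lies in exactly one further edge, and this edge avoids $e$. As edges have size at least two, the three neighbors form a single edge.
\end{proof}

Every other extremal hypergraph is a simple graph, by Corollary~\ref{cor-extremal}(ii).

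\begin{lemma}[Albertson, Bollob\'as and Tucker~\cite{abt}]\label{lemma-abt}
If a graph $H$ is extremal, then either $\Delta=4$ and $H=C_8^2$, or $\Delta=5$ and $H=C_5\boxtimes K_2$.
\end{lemma}
\begin{proof}
Let $\alpha=\alpha(H)$, so that $H$ has $\Delta\alpha$ vertices. Build an independent set $S$ of size $\alpha-2$ one vertex at a time, choosing each vertex after the first at distance exactly two from the current set. At every stage $|N[S]|\le\Delta|S|+1$, and so the next vertex exists by connectivity.

The graph $R=H-N[S]$ has at least $2\Delta-1$ vertices. Its complement $F$ is triangle-free, since $\alpha(R)\le2$, and is not bipartite, since $\omega(R)<\Delta$. Let $C$ be a shortest odd cycle of $F$. It is induced and has length $\ell\ge5$. No vertex has three $F$-neighbors on $C$: they would cut $C$ into three arcs of length at least two, and an odd arc would yield a shorter odd cycle.

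Suppose first that $\alpha\ge3$. In this case, adjacency refers to $H$. By Corollary~\ref{cor-extremal}(i), two non-adjacent vertices have at most one common neighbor. Two consecutive vertices of $C$ have $\ell-4$ common neighbors in $V(C)$. So $\ell=5$, the set $V(C)$ induces a $5$-cycle in $H$, and the neighbors in $V(C)$ of any other vertex are pairwise adjacent. A vertex of $R$ outside $C$ would have at least three such neighbors, which is impossible. Thus $R$ is a $5$-cycle, $\Delta=3$, and $|N[S]|=3|S|+1$.

It follows that the last vertex $s$ added to $S$ has two neighbors $a,b\notin N[S\setminus\{s\}]$. As $H$ is triangle-free, $a$ and $b$ are non-adjacent, and each has at most one neighbor in $R$. Among the at least three other vertices of $R$, two are non-adjacent. Together with $a$, $b$ and $S\setminus\{s\}$, they form an independent set of size $\alpha+1$, a contradiction.

Therefore $\alpha=2$, and $F$ is the complement of $H$, a $(\Delta-1)$-regular graph on $2\Delta$ vertices. From now on, adjacency refers to $F$. Summing the degrees along $C$ gives $\ell(\Delta-1)\le4\Delta$, so $\ell=5$ and $\Delta\le5$. Write $C=c_0c_1c_2c_3c_4$, with indices modulo $5$. We have $\Delta\ne3$, since a $2$-regular graph on six vertices has no $5$-cycle.
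\begin{itemize}
\item If $\Delta=4$, then each $c_i$ has one neighbor outside $C$. The three outside vertices thus span $(9-5)/2=2$ edges and form a path. Its middle vertex has one neighbor on $C$, say $c_0$. To avoid triangles, one end must be adjacent to $c_1,c_3$ and the other to $c_2,c_4$. So $F$ is unique up to isomorphism, and since $C_8^2$ is extremal, $H=C_8^2$.
\item If $\Delta=5$, then the count is tight, and every vertex has exactly two neighbors on $C$. So the sets $V_i$ of common neighbors of $c_{i-1}$ and $c_{i+1}$ partition $V(F)$. Each set $V_{i-1}\cup V_{i+1}$ is the neighborhood of $c_i$, and hence is independent and of size four. Consequently every $V_i$ has size two and, by regularity, is completely joined to $V_{i+1}$. Thus $H=C_5\boxtimes K_2$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the main result}\label{sec-main}

Let $G$ be as in Theorem~\ref{thm-main}. In every $\Delta$-tight graph, the vertices of degree less than $\Delta$ are pairwise adjacent. Hence all $\Delta$-tight subgraphs of $G$ are induced.

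Choose a maximal family $\KK$ of disjoint cliques of size $\Delta$ in $G$, and let $D$ be the set of vertices that it leaves uncovered. A vertex of a clique in $\KK$ has at most one neighbor outside this clique. Call the components of $G-D$ \emph{clusters}. In a cluster $C$ made of $t$ cliques of $\KK$, fix $t-1$ edges that connect these cliques into a tree. These edges form a matching, and we call the $t(\Delta-2)+2$ vertices of $C$ that they miss \emph{ports}. The cluster is \emph{blocking} if every port has a neighbor in $D$, and then $e_C$ denotes the set of these neighbors. We have $|e_C|\ge2$, because a single vertex adjacent to all ports would force $t=1$ and give a clique of size $\Delta+1$.

Let $H$ be the hypergraph obtained from $G[D]$ by adding the edge $e_C$ for each blocking cluster $C$. Distinct edges of $H$ at a vertex $v$ arise from distinct edges of $G$ at $v$. Therefore
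\begin{equation}\label{eq-deg}
\text{$\deg_Hv\le\Delta$, and $\deg_Hv<\Delta$ if $v$ has two neighbors in one cluster.}
\end{equation}

\begin{lemma}\label{lemma-lift}
We have $\ex(H)\le\ex(G)$.
\end{lemma}
\begin{proof}
An independent set $I$ of $H$ is independent in $G$, and it suffices to extend it by one vertex from each clique of $\KK$. Every cluster $C$ has a port $r$ with no neighbor in $I$, since otherwise $C$ is blocking and $e_C\subseteq I$. Root the tree of $C$ at the clique containing $r$. Select $r$, and in every other clique of $C$ select the end of the tree edge leading to its parent. For a selected vertex other than $r$, the only neighbor outside its clique is the other end of its tree edge, which is not selected. Doing this in all clusters gives the required extension.
\end{proof}

The hypergraph $H$ may contain cliques of size $\Delta$. They account for the extended cliques and the necklaces in the list of tight graphs.

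\begin{lemma}\label{lemma-clique}
Every clique $L$ of size $\Delta$ in $H$ is a hull of one of its vertices. Moreover, $L$ together with some blocking clusters $C$ satisfying $e_C\subseteq L$ induces a $\Delta$-tight subgraph of $G$.
\end{lemma}
\begin{proof}
For each pair of vertices of $L$, choose an edge of $H$ equal to this pair. At each vertex of $L$, the $\Delta-1$ chosen edges arise from at most $\Delta$ edges of $G$. So each of them arises from a single edge of $G$ at that vertex, except possibly for one that arises from two.

Suppose that a chosen edge is $e_C=\{u,v\}$, where $C$ consists of $t$ cliques. Each of $u$ and $v$ is adjacent to at most two ports of $C$, so $t(\Delta-2)+2\le4$. Hence $(\Delta,t)$ is $(4,1)$, $(3,1)$ or $(3,2)$. Up to exchanging $u$ and $v$, the cluster is accordingly the link (a), the link (b), or one of the links (c) and (d).

By the maximality of $\KK$, the set $L$ is not a clique of $G$, so at least one link occurs. Its end $u$ has two neighbors in it. By~\eqref{eq-deg}, $u$ lies in no edges of $H$ besides the chosen ones, and thus $L$ is a hull of $\{u\}$.

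Recall that no vertex of $L$ is doubly attached to two links. If $\Delta=4$, the links therefore replace disjoint edges, and we obtain an extended clique or an extended double-clique. If $\Delta=3$ and the link (d) does not occur, then the links inflate distinct vertices of the triangle $L$, and we obtain a diamond necklace. If the link (d) occurs, then the only other possible link is one of type (b) inflating the opposite vertex, and we obtain a Havel necklace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a maximal family $\LL$ of disjoint cliques of size $\Delta$ in $H$, and delete its members one at a time. The resulting hypergraph $H'$ is admissible. By Lemma~\ref{lemma-clique} and~\eqref{eq-hull}, no deletion increases the excess, and so Lemma~\ref{lemma-lift} gives $\ex(H')\le\ex(G)$. Let $X$ consist of the vertices of the components of $H'$ that are not extremal. By Corollary~\ref{cor-conn},
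$$|X|\le20\Delta\ex(H')\le20\Delta\ex(G)=20\Delta^2(\alpha(G)-n/\Delta).$$

It remains to partition $G-X$. Let $Q$ be an extremal component of $H'$. It is $\Delta$-regular, so by~\eqref{eq-deg} none of its vertices has two neighbors in one cluster. Hence any edge $e_C$ of $Q$ is matched in $G$ to the $t(\Delta-2)+2\ge3$ ports of $C$. The edges of $Q$ of size two are thus edges of $G$, and those of size three are matched to clusters that are single triangles. By Lemmas~\ref{lemma-big} and~\ref{lemma-abt}, the vertices of $Q$ and of these clusters induce $C_8^2$, $C_5\boxtimes K_2$ or the triangle-dominated $6$-cycle, with $\Delta=4$, $5$ or $3$, respectively.

The extremal components of $H'$ and the members of $\LL$ partition $D\setminus X$. By the previous paragraph and Lemma~\ref{lemma-clique}, each of these parts extends to a $\Delta$-tight induced subgraph of $G$ by adding clusters $C$ whose edges $e_C$ lie inside that part. In particular, no cluster is used twice. The unused clusters are partitioned by cliques of $\KK$, and therefore $G-X$ is $\Delta$-tightly partitioned.
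\end{proof}

\end{document}
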